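\documentclass[a4paper]{llncs}
\usepackage{amssymb,amsmath,booktabs,url}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\ACz}{\ensuremath{\textsc{AC}^0}}
\newcommand{\ACC}{\ensuremath{\textsc{ACC}^0}}
\newcommand{\NCo}{\ensuremath{\textsc{NC}^1}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\oH}{\overline{\mathbf{H}}}
\newcommand{\KH}{K_{\mathbf{H}}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\C}{\mathfrak{C}}

\title{The Complexity of FO-separability of\\ Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether the languages of two NFAs can be separated by an
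$\FO(<)$-sentence is \PSpace-complete, and so no harder than deciding
$\FO(<)$-definability. The same holds for $\FO(<,\equiv)$ and $\FO(<,\MOD)$, and
for $\FO(<)$ over infinite words. For two-way automata, in contrast, separability
is \ExpSpace-complete. So is the existence of Craig interpolants in linear
temporal logic. We also extend the $\ACz/\ACC/\NCo$ trichotomy from regular
languages to pairs of disjoint regular languages. Such a pair has a separator in
$\ACz$ iff it has one in $\FO(<,\equiv)$, and either it has a separator in
$\FO(<,\MOD)$ or all of its separators are $\NCo$-hard.
\end{abstract}

\section{Introduction}

This paper determines how hard it is to decide whether two regular languages can
be told apart in first-order logic or by circuits of constant depth.

For a single language, these matters are well understood. A regular language is
$\FO(<)$-definable iff its syntactic monoid is aperiodic~\cite{Sch,MP}. Similar
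characterisations are available for $\FO(<,\equiv)$, which has the predicates
$x\equiv 0\ (\mathrm{mod}\ s)$, and for $\FO(<,\MOD)$, which has modular
quantifiers. They give a trichotomy~\cite{Bar,BCST,Str}: the regular languages in
$\ACz$ are the $\FO(<,\equiv)$-definable ones, the $\FO(<,\MOD)$-definable ones
are in $\ACC$, and all others are $\NCo$-complete. Deciding $\FO(<)$-definability
for a DFA is \PSpace-complete~\cite{Stern,CH}. Kurucz, Ryzhikov, Savateev and
Zakharyaschev~\cite{KRSZ} proved \PSpace-completeness for all three logics, with
an upper bound that covers two-way nondeterministic automata (2NFAs).

Definability is a special case of separability. A language \emph{separates} $L_1$
from $L_2$ if it includes $L_1$ and is disjoint from $L_2$. We call $L_1$ and
$L_2$ \emph{$\lang$-separable} if they have a separator definable in the logic
$\lang$. Decidability of $\FO(<)$-separability follows from Henckell's theorem on
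pointlike sets~\cite{Hen,Alm}. Place and Zeitoun gave an \ExpTime{} algorithm and
extended it to infinite words~\cite{PZ16}; for the passage from semigroups to NFAs
as inputs, see~\cite{PZcov,PZ18}. Separability is also decidable for
$\FO(<,\equiv)$~\cite{PRW} and $\FO(<,\MOD)$~\cite{GS}. All of these algorithms
saturate a family of exponentially many sets, whereas the only lower bound is the
\PSpace-hardness inherited from definability. To the best of our knowledge, this
gap has not been closed for any of the three logics.

Two further questions lead to separability. First, linear temporal logic \LTL{}
lacks the Craig interpolation property, so one would like to decide whether a
given implication has an interpolant. Kurucz, Wolter and Zakharyaschev~\cite{KWZ}
reduce this problem to $\FO(<)$-separability and place it between \PSpace{} and
4\ExpTime. Second, a pair $(L_1,L_2)$ is a promise problem: given a word in
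$L_1\cup L_2$, say which of the two languages it belongs to. The query complexity
of such problems has recently been classified~\cite{ALP}. We are not aware of a
classification of their circuit complexity. A circuit family may well compute a
non-regular separator, and the proof of the classical trichotomy does not carry
over; see Section~\ref{sec:circuits}.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}\toprule
logic $\lang$ & groups in $\bH$ & critical groups & separating circuits\\ \hline
$\FO(<)$ & trivial & of prime order & \\
$\FO(<,\equiv)$ & trivial & of prime order & $\ACz$\\
$\FO(<,\equiv,\MOD_p)$ & $p$-groups & of prime order $\ne p$ & $\ACz[p]$\\
$\FO(<,\MOD)$ & solvable & nontrivial perfect & $\ACC$ (if $\ne\NCo$)\\
\bottomrule
\end{tabular}
\smallskip
\caption{The logics of this paper. Here $p$ is a fixed prime, and $\MOD_p$ stands
for quantifiers counting modulo $p$. The last column is the content of
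Theorem~\ref{thm:circuits}.}
\label{tab}
\end{table}

\smallskip
\noindent
\emph{Our contribution.} Let $\lang$ be any logic in Table~\ref{tab}.
\begin{itemize}
\item $\lang$-separability is \PSpace-complete for DFAs and NFAs, and so is
$\FO(<)$-separability for B\"uchi automata (Theorems~\ref{thm:hard}
and~\ref{thm:upper}).
\item $\lang$-separability is \ExpSpace-complete for 2DFAs and 2NFAs, and so
strictly harder than definability. Interpolant existence in \LTL{} is
\ExpSpace-complete, over both finite and infinite timelines
(Theorem~\ref{thm:hard} and Corollary~\ref{cor:exp}).
\item Two disjoint regular languages have a separator in $\ACz$, or in $\ACz[p]$,
iff they have one in the corresponding logic. If they are not
$\FO(<,\MOD)$-separable, then all separators are $\NCo$-hard
(Theorem~\ref{thm:circuits}).
\end{itemize}
The upper bounds come from a criterion of inseparability (Theorem~\ref{thm:crit}).
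We start from the description of pointlike sets in~\cite{Hen,GS} and, as
in~\cite{PZcov}, work with relations on the states of an NFA. The new point is
that the saturation then stops after as many rounds as there are states. The
measure we use to prove this is adapted from Kirsten's analysis of distance desert
automata~\cite{Kir}; see also~\cite{FGO} for its use with probabilistic automata.
The lower bounds build on the constructions of~\cite{Koz,CH,KRSZ}.

\section{Preliminaries}

\subsection{Monoids and Groups}

All semigroups other than free monoids are finite. A \emph{group in} a semigroup
is a subsemigroup that is a group. The inverse of a group element $g$ is denoted
by $g^-$. A group is \emph{perfect} if each of its elements is a product of
commutators.

From now on, $\lang$ is a logic from Table~\ref{tab}, and the class $\bH$ and the
\emph{critical} groups are those in its row. Every group outside $\bH$ has a
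critical subgroup. We write $\oH$ for the class of monoids all of whose groups are
in $\bH$, and $\KH(G)$ for the least normal subgroup of $G$ with quotient in $\bH$.
If $C$ is a critical subgroup of $G$, then $C\subseteq\KH(G)$, because $C$ has no
nontrivial quotient in $\bH$.

An onto homomorphism of groups $G\to G'$ maps $\KH(G)$ onto $\KH(G')$. Also, if a
semigroup is mapped homomorphically onto a group, then so is some group in it;
see~\cite[Section~2]{GS}. These two facts have the following consequence.

\begin{lemma}\label{l:lift}
Let $P$ be a subsemigroup of $S\times T$ and $G$ a group in the first projection
of $P$. There is a group $G'$ in the second projection of $P$ such that, for every
$g\in\KH(G)$, we have $(g,g')\in P$ for some $g'\in\KH(G')$.
\end{lemma}
\begin{proof}
Take a group $G''$ in $P\cap(G\times T)$ that projects onto $G$, and let $G'$ be
its second projection. Then $\KH(G'')$ projects onto both $\KH(G)$ and
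$\KH(G')$.\qed
\end{proof}

A subset $X$ of a monoid $M$ is \emph{pointlike} if, for every $N\in\oH$ and every
subsemigroup $P$ of $M\times N$ projecting onto $M$, there is $t\in N$ with
$X\times\{t\}\subseteq P$. We rely on the following theorem, due to
Henckell~\cite{Hen} for trivial groups and to van Gool and Steinberg~\cite{GS} in
general.

\begin{proposition}\label{p:point}
The pointlike subsets of $M$ form the least subsemigroup of $2^M$ that contains
the singletons, is closed under subsets, and contains $\bigcup\KH(\mathcal G)$ for
every group $\mathcal G$ in it.
\end{proposition}

\subsection{Logics and Morphisms}

The \emph{classes} of a morphism $\beta\colon\Sigma^*\to N$ are the nonempty sets
$\beta^{-1}(t)$, and $\beta$ \emph{recognises} the unions of its classes. We call
$\beta$ an \emph{$\lang$-morphism} if $\beta((\Sigma^s)^*)\in\oH$ for some
$s\ge1$, where $s=1$ is required if $\lang=\FO(<)$. The algebraic
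characterisations mentioned in the introduction read as follows~\cite{BCST,Str}.

\begin{proposition}\label{p:def}
A language is $\lang$-definable iff it is recognised by an $\lang$-morphism. It is
definable by an $\lang$-sentence without $\equiv$ iff it is recognised by a
morphism to a monoid in $\oH$.
\end{proposition}

A morphism $\theta\colon\Delta^*\to\Sigma^*$ is \emph{uniform} if it maps all
letters to words of the same length. In this case, $\beta\circ\theta$ is an
$\lang$-morphism whenever $\beta$ is.

\begin{lemma}\label{l:blind}
Let the alphabet $\Delta$ be a generating set of a group $\Gamma$ that contains
the identity. Every $\lang$-morphism $\beta$ on $\Delta^*$ has a class containing,
for each $g\in\KH(\Gamma)$, a word whose value in $\Gamma$ is $g$.
\end{lemma}
\begin{proof}
Let $\beta((\Delta^s)^*)\in\oH$. Apply Lemma~\ref{l:lift} to the pairs
$(\text{value of }u,\beta(u))$ with $u\in(\Delta^s)^*$, and note that $\KH(G')$ is
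a singleton.\qed
\end{proof}

Two words are \emph{$k$-equivalent} if they satisfy the same $\FO(<)$-sentences of
quantifier depth $k$. This relation is compatible with finite and infinite
concatenation, and its quotient on $\Sigma^*$ is an aperiodic monoid~\cite{Str,PP}.

\subsection{Automata and Relations}

We treat two NFAs as one, their disjoint union, with a set $Q$ of $n$ states and
sets $I_i$ and $F_i$ of initial and accepting states for the language $L_i$,
$i=1,2$. Let $\Rel(Q)$ be the monoid of binary relations on $Q$ under
composition, with identity $\id$. Composition distributes over union. The morphism
$\rho\colon\Sigma^*\to\Rel(Q)$ sends $w$ to the set of pairs $(q,q')$ such that
$w$ leads from $q$ to $q'$. For $K\subseteq\Sigma^*$, we put
$\rho[K]=\bigcup_{w\in K}\rho(w)$. A relation is \emph{conflicting} if it meets
both $I_1\times F_1$ and $I_2\times F_2$. Thus, $K$ meets both $L_1$ and $L_2$ iff
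$\rho[K]$ is conflicting.

Let $M_s=\rho((\Sigma^s)^*)$ and $M_\infty=\bigcup\{M\mid M=\bigcap_{s\ge1}M_s\}$,
that is, the intersection of all the $M_s$. Some power $\rho(\Sigma^{s_0})$ of the
set $\rho(\Sigma)$ is idempotent, and so
\begin{equation}\label{eq:stable}
\rho(\Sigma^{s_0\ell})=\rho(\Sigma^{s_0})\ \text{ for all $\ell\ge1$},\qquad
M_\infty=M_{s_0}=\rho(\Sigma^{s_0})\cup\{\id\}.
\end{equation}

\section{A Criterion of $\lang$-separability}

For a submonoid $M$ of $\Rel(Q)$, let $\Sat_0(M)=M$, and let $\Sat_{i+1}(M)$ be the
monoid generated by $\Sat_i(M)$ and the relations $\bigcup G$, for all critical
groups $G$ in $\Sat_i(M)$. The union $\Sat(M)$ of this chain is the least
submonoid that includes $M$ and is closed under unions of critical groups. We set
$M_\lang=M_1$ if $\lang=\FO(<)$, and $M_\lang=M_\infty$ otherwise.

\begin{theorem}\label{thm:crit}
$L_1$ and $L_2$ are not $\lang$-separable iff there are $R\in\Sat_n(M_\lang)$ and
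$w\in\Sigma^*$ such that $R\,\rho(w)$ is conflicting.
\end{theorem}

We first prepare the proof of this statement with $\Sat$ in place of $\Sat_n$, and
then show that the two coincide.

\begin{lemma}\label{l:kernel}
For every group $G$ in $\Sat(M)$, we have $\bigcup\KH(G)\in\Sat(M)$.
\end{lemma}
\begin{proof}
We use induction on $|G|$. If $G\in\bH$, then $\bigcup\KH(G)$ is the identity of
$G$. Otherwise, take a critical subgroup of $G$ and let $N\subseteq\KH(G)$ be its
normal closure. Then $N$ is a product $C_1\cdots C_k$ of conjugates of this
subgroup, and so $U=\bigcup N=(\bigcup C_1)\cdots(\bigcup C_k)$ is in $\Sat(M)$.
The map $g\mapsto gU=\bigcup(gN)$ is a homomorphism that is constant on $N$. Its
image $G'$ is therefore a group in $\Sat(M)$ smaller than $G$. By the induction
hypothesis, $\Sat(M)$ contains
$\bigcup\KH(G')=\bigcup_{g\in\KH(G)}\bigcup(gN)=\bigcup\KH(G)$.\qed
\end{proof}

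\begin{lemma}\label{l:cover}
Let $s\ge1$, and consider morphisms from $(\Sigma^s)^*$ to monoids in $\oH$.
\begin{description}
\item[$(i)$] For every such morphism $\beta$ and every $R\in\Sat(M_s)$, there is a
class $K$ of $\beta$ with $R\subseteq\rho[K]$.
\item[$(ii)$] There is such a morphism $\beta$ for which every class $K$ satisfies
$\rho[K]\subseteq R$ for some $R\in\Sat(M_s)$.
\end{description}
\end{lemma}
\begin{proof}
$(i)$ The pairs $(R,t)$ with $t$ in the image of $\beta$ and
$R\subseteq\rho[\beta^{-1}(t)]$ form a monoid $P$, whose first projection includes
$M_s$. Let $G$ be a critical group in this projection. In Lemma~\ref{l:lift}, we
have $\KH(G)=G$, while $\KH(G')$ is a singleton $\{t\}$. Hence $(g,t)\in P$ for
all $g\in G$, and so $(\bigcup G,t)\in P$. Thus, the first projection of $P$
includes $\Sat(M_s)$.

$(ii)$ The pairs $(X,R)\in 2^{M_s}\times\Sat(M_s)$ with $\bigcup X\subseteq R$ form
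a semigroup. Its first projection $\mathcal X$ contains the singletons and is
closed under subsets. Let $\mathcal G$ be a group in $\mathcal X$. By
Lemma~\ref{l:lift}, there is a group $G'$ in $\Sat(M_s)$ such that
$\bigcup X\subseteq\bigcup\KH(G')$ for all $X\in\KH(\mathcal G)$. So
$\bigcup\KH(\mathcal G)\in\mathcal X$ by Lemma~\ref{l:kernel}. By
Proposition~\ref{p:point}, $\mathcal X$ contains all pointlike subsets of $M_s$.

It remains to find $\beta$ such that the set $\rho(K)$ is pointlike for every
class $K$. For each non-pointlike $X\subseteq M_s$, take a witness
$P_X\subseteq M_s\times N_X$. Adjoin a new identity to $N_X$, and define a
morphism $\beta_X$ by choosing $(\rho(u),\beta_X(u))\in P_X$ for each
$u\in\Sigma^s$. Then $\{\varepsilon\}$ is a class of $\beta_X$, and
$(\rho(u),\beta_X(u))\in P_X$ for all nonempty $u\in(\Sigma^s)^*$. So no class $K$
of $\beta_X$ has $X\subseteq\rho(K)$. The direct product of all the $\beta_X$ is
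as required.\qed
\end{proof}

We now bound the number of rounds. An idempotent $E\in\Rel(Q)$ is transitive, and
\begin{equation}\label{eq:loop}
\text{if $(q,q')\in E$, then $(q,z),(z,z),(z,q')\in E$ for some $z\in Q$.}
\end{equation}
Indeed, $E=E^{n+2}$, and a path with $n+2$ edges repeats an inner state. Write
$q\sim_E q'$ if $(q,q'),(q',q)\in E$. This is an equivalence relation on the set
$\{q\mid(q,q)\in E\}$. Let $\kappa(E)\le n$ be the number of its classes.

\begin{lemma}\label{l:rank}
$(i)$ If $E$ and $F$ are idempotents and $E=XFY$ for some relations $X,Y$, then
$\kappa(E)\le\kappa(F)$.

$(ii)$ If $G$ is a nontrivial group in $\Rel(Q)$ with identity $E$, then
$U=\bigcup G$ is an idempotent and $\kappa(U)<\kappa(E)$.
\end{lemma}
\begin{proof}
$(i)$ Pick a state $q$ in each $\sim_E$-class. As $(q,q)\in XFY$, \eqref{eq:loop}
gives a state $z_q$ with $(q,z_q)\in XF$, $(z_q,z_q)\in F$ and $(z_q,q)\in FY$. If
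$z_q\sim_F z_{q'}$, then both $(q,q')$ and $(q',q)$ are in $XFFFY=E$. So distinct
$\sim_E$-classes give distinct $\sim_F$-classes.

$(ii)$ We have $UU=U$ because $GG=G$. If $(q,q)\in g$ for some $g\in G$, then
$(q,q)\in E$, as $E$ is a power of $g$. Hence $\sim_E$ and $\sim_U$ have the same
domain, and the former refines the latter. Suppose that they are equal.

Let $g\in G$ and $(q,q)\in E$. Since $E=gEg^-$, \eqref{eq:loop} gives a state $z$
with $(q,z)\in gE=g$ and $(z,q)\in Eg^-=g^-$. Thus $q\sim_U z$, and so
$q\sim_E z$. It follows that $(q,q)\in gE=g$. So $g$ contains all loops of $E$,
and \eqref{eq:loop} yields $E\subseteq EgE=g$. The same argument gives
$E\subseteq g^-$, whence $g=gE\subseteq gg^-=E$. Therefore, $G$ is trivial, which
is a contradiction.\qed
\end{proof}

\begin{lemma}\label{l:depth}
$\Sat(M)=\Sat_n(M)$ for every submonoid $M$ of $\Rel(Q)$.
\end{lemma}
\begin{proof}
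Write $S_i=\Sat_i(M)$. We show by induction on $i\ge1$ that every
$R\in S_i\setminus S_{i-1}$ has the form $XUY$ with $U$ idempotent and
$\kappa(U)\le n-i$.

Such an $R$ is a product with a factor $U=\bigcup G\notin S_{i-1}$, where $G$ is a
critical group in $S_{i-1}$. Let $E$ be the identity of $G$. By
Lemma~\ref{l:rank}~$(ii)$, it suffices to prove that $\kappa(E)\le n-i+1$. This is
clear for $i=1$. If $i>1$, then some $g\in G$ is not in $S_{i-2}$, for otherwise
$U\in S_{i-1}$. By the induction hypothesis, $g=X'FY'$ with $F$ idempotent and
$\kappa(F)\le n-i+1$. As $E$ is a power of $g$, Lemma~\ref{l:rank}~$(i)$ gives
$\kappa(E)\le\kappa(F)$.

Since $\kappa$ is never negative, we obtain $S_{n+1}=S_n$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:crit}]
$(\Leftarrow)$ Suppose an $\lang$-morphism $\beta$ recognises a separator, and let
$s$ be as in the definition of $\lang$-morphisms. Then $M_\lang\subseteq M_s$, and
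so $R\in\Sat(M_s)$. By Lemma~\ref{l:cover}~$(i)$, $R\subseteq\rho[K]$ for a set
$K$ on which $\beta$ is constant. Then $\beta$ is also constant on $Kw$, which
meets both $L_1$ and $L_2$. This is impossible.

$(\Rightarrow)$ Suppose there are no such $R$ and $w$. Let $s=1$ if
$\lang=\FO(<)$, and $s=s_0$ otherwise, so that $M_\lang=M_s$. Take $\beta$ from
Lemma~\ref{l:cover}~$(ii)$. The languages $Kw$, where $K$ is a class of $\beta$
and $|w|<s$, form a finite partition of $\Sigma^*$. By Lemma~\ref{l:depth}, each
$\rho[Kw]$ is included in $R\,\rho(w)$ for some $R\in\Sat_n(M_\lang)$. So no $Kw$
meets both $L_1$ and $L_2$, and the union of those that meet $L_1$ is a separator.

Each $Kw$ is $\lang$-definable. Indeed, by Proposition~\ref{p:def}, $K$ is defined
over the alphabet $\Sigma^s$ by an $\lang$-sentence without $\equiv$. If $s>1$, we
restrict its quantifiers to the positions $x\equiv0\ (\mathrm{mod}\ s)$ at which a
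complete block of $s$ letters starts, spell out the blocks letter by letter, and
add that the suffix after the last complete block is $w$.\qed
\end{proof}

\section{Deciding FO-separability: Lower Bounds}

We use \LTL{} with the operators `next' and `until', interpreted either over all
finite timelines or over $\omega$. An \emph{interpolant} for $\varphi$ and $\psi$
is a formula $\chi$ in their common variables such that $\varphi\to\chi$ and
$\chi\to\psi$ are valid. Over both kinds of timelines, \LTL{} defines the same
languages as $\FO(<)$~\cite{Kamp,GPSS}. So an interpolant exists iff the models of
$\varphi$ and the models of $\neg\psi$, restricted to the common variables, form
$\FO(<)$-separable languages~\cite{KWZ}.

\begin{theorem}\label{thm:hard}
$(i)$ $\lang$-separability is \PSpace-hard for DFAs, and so is
$\FO(<)$-separability for B\"uchi automata.

$(ii)$ $\lang$-separability is \ExpSpace-hard for 2DFAs.

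$(iii)$ Interpolant existence in \LTL{} is \ExpSpace-hard over finite timelines
and over $\omega$, even for valid implications.
\end{theorem}

For three of our logics, hardness for DFAs follows from~\cite{CH,KRSZ}. We use a
variant of their construction that can be scaled up to exponential space.

\begin{lemma}\label{l:machine}
Fix a deterministic Turing machine. For every input $x$ and every sufficiently
large bound $N\ge|x|$ on the space used on $x$, there is a DFA $\D$ over a fixed
alphabet with the following properties.
\begin{itemize}
\item Its states are strings of $O(\log N)$ bits. Its initial state, transitions
and accepting states are computable in time polynomial in $|x|$ and $\log N$.
\item If $x$ is accepted, then $L(\D)$ is not $\lang$-definable.
\item If $x$ is not accepted, then $L(\D)$ is $\lang$-definable without $\equiv$.
\end{itemize}
\end{lemma}
\begin{proof}
We write configurations as words of length $N$, in such a way that symbol $i$ of a
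configuration is determined by symbols $i-1$, $i$ and $i+1$ of the previous one. We
may assume that there is a unique accepting configuration. Let $\Lambda$ consist of
the configuration symbols and $\sharp$.

For $0\le i<N$, the DFA $\C_i$ accepts the words $c_1\sharp\dots c_k\sharp$ with
$k\ge 1$ and all $|c_j|=N$ that are correct in column $i$. This means that symbol
$i$ of $c_1$ is as in the initial configuration, symbol $i$ of each $c_{j+1}$ is
the one determined by $c_j$, and symbol $i$ of $c_k$ is as in the accepting
configuration. Apart from a trash state, a state of $\C_i$ stores the position in
the current $c_j$, the symbol expected in column $i$, those of the three relevant
symbols of $c_j$ that have been read, and whether the last complete configuration
passed the final test. Then $x$ is accepted iff $\bigcap_iL(\C_i)\ne\emptyset$.

No word $u$ induces a cycle of length greater than one on the states of $\C_i$.
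Indeed, if $u$ is nonempty and has no $\sharp$, then $u^{N+1}$ sends every state
to trash. If $u$ contains $\sharp$, then $uu$ contains two of them, and so at most
one non-trash state is in the image of $uu$.

Call a prime $r$ \emph{suitable} if $N\le r\le2N$ and $r\equiv3\ (\mathrm{mod}\
10)$. For large $N$, suitable primes exist by the prime number theorem for
arithmetic progressions, and they exceed $5$ and the prime $p$ of
Table~\ref{tab}. Given such an $r$, we define a transitive group $\Gamma$ of
permutations of a set $J$. If $\lang=\FO(<,\MOD)$, then $\Gamma=\mathrm{PSL}_2(r)$
acts on $J=\mathbb F_r\cup\{\infty\}$, with generators $i\mapsto i+1$ and
$i\mapsto-1/i$. Otherwise, $\Gamma$ is generated by $i\mapsto i+1$ on
$J=\mathbb F_r$. In both cases, $\Gamma\notin\bH$ but all proper subgroups of
$\Gamma$ are in $\bH$; for the former case, see~\cite[Lemma~2]{KRSZ}. Let $\Delta$
be an alphabet naming the generators and the identity.

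The DFA $\D_r$ over $\Lambda\cup\Delta$ has one component for each $i\in J$. It is
a copy of $\C_i$ if $0\le i<N$, and a copy of $\C_0$ otherwise. We denote its
initial state by $\iota_i$ and identify all trash states. A letter
$\gamma\in\Delta$ sends the accepting states of component $i$ to
$\iota_{\gamma(i)}$, and all other states to trash. The initial and only accepting
state of $\D_r$ is $\iota_0$.

Suppose $w\in\bigcap_iL(\C_i)$. The morphism $\theta\colon\gamma\mapsto w\gamma$
is uniform, and $\theta(u)\in L(\D_r)$ iff the value of $u\in\Delta^*$ fixes $0$.
The group $\KH(\Gamma)$ is nontrivial and normal in the transitive group $\Gamma$,
so one of its elements moves $0$. By Lemma~\ref{l:blind}, no $\lang$-morphism
recognises $\theta^{-1}(L(\D_r))$. Hence $L(\D_r)$ is not $\lang$-definable.

Now suppose $\bigcap_iL(\C_i)=\emptyset$. Let $G$ be a nontrivial group in the
transition monoid of $\D_r$. We show that $G\in\bH$. The group $G$ acts faithfully
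on the set $Y\ne\emptyset$ of non-trash states fixed by its identity $E$. Words
over $\Lambda$ induce no nontrivial cycles, so any word inducing a nonidentity
element of $G$ contains a letter of $\Delta$. A power of such a word induces $E$.
Write this power as $yz$, where $y$ ends with a letter of $\Delta$. Then $y$ maps
$Y$ bijectively onto a set $Y'=\{\iota_i\mid i\in J'\}$, and $z$ induces the
inverse bijection.

For $g\in G$, pick a word $u_g$ inducing $g$, and let $\gamma_g\in\Gamma$ be the
product of the $\Delta$-letters of $zu_gy$. The words $zu_gy$ induce a group of
permutations of $Y'$ isomorphic to $G$, with $zu_gy$ sending $\iota_i$ to
$\iota_{\gamma_g(i)}$. So the subgroup $\Gamma'$ generated by the $\gamma_g$
preserves $J'$ and has $G$ as a homomorphic image. If $J'=J$, then the longest
prefix of $zu_gy$ over $\Lambda$ is accepted by all $\C_i$, contrary to our
assumption. Thus $\Gamma'$ is not transitive. It is therefore a proper subgroup of
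$\Gamma$, and $G\in\bH$.

Finally, $\D$ reads a binary numeral of a fixed length and continues as $\D_r$ if
the numeral is a suitable prime $r$. (This spares the reduction the search for a
large prime.) The first property holds because primality is decidable in
polynomial time~\cite{AKS}. The other two follow from Proposition~\ref{p:def}, as
$L(\D)$ is a finite union of languages $\mathit{bin}(r)\,L(\D_r)$ and has each
$L(\D_r)$ as a left quotient.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Let $L=L(\D)\subseteq\Sigma^*$, let $\bar L$ be its complement, and let $\flat$ be
a new letter. Appending $\flat$ or $\flat^\omega$ preserves $k$-equivalence, and a
sentence can be relativised to the positions not labelled by $\flat$. So the
following are equivalent: $L$ is $\FO(<)$-definable; $L\flat^+$ and
$\bar L\flat^+$ are $\FO(<)$-separable; $L\flat^\omega$ and $\bar L\flat^\omega$
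are $\FO(<)$-separable.

$(i)$ If $N$ is polynomial in $|x|$, then $\D$ can be written out in polynomial
time. We use the pairs $(L,\bar L)$ and $(L\flat^\omega,\bar L\flat^\omega)$.

For $(ii)$ and $(iii)$, let $N$ be exponential in a polynomial of $|x|$. In
polynomial time, we construct a Boolean circuit for the transition function of
$\D$. We may assume that one bit of a state indicates whether it is accepting.

$(ii)$ The \emph{annotation} of $a_1\dots a_k\in\Sigma^*$ is the word
$z_0a_1z_1\dots a_kz_k$, where the $z_j$ are bit strings of the same polynomial
length $m$. The string $z_0$ is the initial state, padded with zeros. For $j\ge1$,
the string $z_j$ lists the state reached after $a_j$ and the values of all gates in
the computation of this state. Each bit of $z_j$ is a fixed function of at most
two symbols at fixed offsets in $z_{j-1}a_jz_j$. So 2DFAs of polynomial size
recognise the annotations of the words in $L$ and of those in $\bar L$.

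We now hide the annotation from the separator, in the spirit of the tagging used
in~\cite{PZ18}. Take the elements of the alternating group $A_5$ and $\$$ as new
letters. A word $u\$$ with $u\in A_5^*$ \emph{encodes} the bit $0$ if the value of
$u$ is the identity, and the bit $1$ otherwise. Let $L_1$ and $L_2$ be obtained
from the annotations of $L$ and $\bar L$, respectively, by encoding every bit in
all possible ways. These languages still have 2DFAs of polynomial size, which
decode a bit each time they visit it.

If $x$ is not accepted, then $L$ is recognised by a monoid in $\oH$. So is its
inverse image under the morphism erasing the new letters, and this inverse image
separates $L_1$ from $L_2$. Conversely, suppose an $\lang$-morphism $\beta$
recognises a separator. As $A_5\notin\bH$, Lemma~\ref{l:blind} gives encodings
$u_0\$$ and $u_1\$$ of the two bits with the same image under $\beta$. Let
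$y=(u_0\$)^m$. Then $ya_1y\dots a_ky$ has the same image as an encoded annotation
of $a_1\dots a_k$. Hence $L$ is recognised by $\beta\circ\theta$ for the uniform
morphism $\theta\colon a\mapsto ay$, and so $x$ is not accepted.

$(iii)$ Take a variable $p_a$ for each $a\in\Sigma$, and identify $\flat$ with the
valuation making all $p_a$ false. Take further variables for the state bits and
the gates. An \LTL-formula $\alpha$ of polynomial size can say that
\begin{itemize}
\item the $p_a$ spell a word over $\Sigma$, followed by one or more $\flat$ until
the end of time;
\item at the first instant, the state bits give the initial state;
\item at every instant labelled by a letter of $\Sigma$, the gate variables have
the values that the circuit computes from this letter and the state bits, and the
state bits at the next instant are the outputs of the circuit.
\end{itemize}
Let $\varphi$ say that $\alpha$ holds and the state at the first $\flat$ is
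accepting. Let $\neg\psi$ say that $\alpha$ holds and this state is not accepting,
using fresh copies of all variables except the $p_a$. The models of $\varphi$ and
$\neg\psi$, restricted to the $p_a$, are $L\flat^+$ and $\bar L\flat^+$ over finite
timelines, and $L\flat^\omega$ and $\bar L\flat^\omega$ over $\omega$. Thus,
$\varphi\to\psi$ is valid. Taking $\lang=\FO(<)$ in Lemma~\ref{l:machine}, we see
that it has an interpolant iff $x$ is not accepted.\qed
\end{proof}

\section{Deciding $\lang$-separability of NFAs in \PSpace}

The monoids $\Sat_i(M_\lang)$ can be of exponential size. However,
Theorem~\ref{thm:crit} allows us to generate one element at a time, with a
recursion of linear depth.

\begin{theorem}\label{thm:upper}
$\lang$-separability for NFAs and $\FO(<)$-separability for nondeterministic
B\"uchi automata are in \PSpace.
\end{theorem}
\begin{proof}
We define nondeterministic procedures $\mathsf{gen}_i$ whose possible outputs are
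exactly the elements of $\Sat_i(M_\lang)$. Words are always guessed letter by
letter, and only their images under $\rho$ are stored. Let $B=2^{n^2}=|\Rel(Q)|$.

For $\lang=\FO(<)$, the procedure $\mathsf{gen}_0$ returns $\rho(w)$ for a guessed
$w$. For the other logics, we claim that $R\in M_\infty$ iff either $R=\id$ or
\[
R=\rho(xuy)\ \text{ for some $x,u,y$ with }\ 1\le|u|\le B,\ \ \rho(x)=\rho(xu),\ \
|u|\text{ dividing }|xy|.
\]
Indeed, given such words, we have $\rho(xu^jy)=R$ for all $j$, and the lengths of
the $xu^jy$ include a multiple of every $s$. Conversely, if $\id\ne R\in M_\infty$,
then $R$ is the image of a nonempty word whose length is divisible by $B!$. Two of
its first $B+1$ prefixes have the same image, which gives $x$, $u$ and $y$. So
$\mathsf{gen}_0$ either returns $\id$, or guesses $|u|$ in binary and then $x$, $u$
and $y$, counting their letters modulo $|u|$.

The procedure $\mathsf{gen}_{i+1}$ keeps a running product, initially $\id$, which
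it may return at any time. It repeatedly multiplies this product either by an
output of $\mathsf{gen}_i$ or by the union of a critical group $G$. To produce $G$,
it obtains generators $g_1,\dots,g_k$ by successive calls to $\mathsf{gen}_i$. Here
$k\le n^2$ suffices, because $|G|\le B$. It then checks that they generate a
critical group.
\begin{itemize}
\item For a group of prime order, it takes $k=1$, guesses a prime $r\le B$ allowed
by Table~\ref{tab}, and checks that $g_1^{r+1}=g_1\ne g_1^2$.
\item For a perfect group, it guesses $E$ and checks that $E$ is a positive power
of each $g_j$, that $Eg_j=g_j$ for all $j$, and that some $g_j\ne E$. This says
that the $g_j$ generate a nontrivial group with identity $E$. It then checks that
each $g_j$ is a product of commutators, guessing these one by one. Elements of $G$
and their inverses are guessed as products of generators.
\end{itemize}
The relation $\bigcup G$ is the transitive closure of $g_1\cup\dots\cup g_k$.

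Apart from its recursive calls, each procedure stores $O(n^2)$ relations and
counters of $O(n^2)$ bits. So $\mathsf{gen}_n$ runs in space $O(n^5)$. By
Theorem~\ref{thm:crit}, inseparability is in nondeterministic polynomial space,
and the first claim follows from Savitch's theorem.

For B\"uchi automata, we reduce to finite words along the lines of~\cite{PZ16}.
Replace $Q$ by $Q\times\{0,1\}$, where the second component is set to $1$ on
entering an accepting state and is never reset. Let $\rho$ and $M_1$ refer to this
NFA. A relation $R$ on $Q\times\{0,1\}$ gives a graph on $Q$, with an edge from $q$
to $q'$ for every pair $((q,0),(q',b))\in R$. The edge is \emph{marked} if $b=1$.
Say that $(R,R')$ is \emph{$i$-accepting} if an $R$-edge leads from $I_i$ to the
start of an infinite $R'$-path with infinitely many marked edges. This property is
monotone in $R$ and $R'$ and decidable in polynomial time. For
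$K\subseteq\Sigma^*$ and $K'\subseteq\Sigma^+$, the set $K(K')^\omega$ meets $L_i$
iff $(\rho[K],\rho[K'])$ is $i$-accepting.

We claim that $L_1$ and $L_2$ are not $\FO(<)$-separable iff some pair of
relations $R,R'\in\Sat(M_1)$ is both $1$- and $2$-accepting. Such a pair can be
generated as above, so the claim completes the proof.

Given such a pair and $k\ge1$, Lemma~\ref{l:cover}~$(i)$ yields $k$-equivalence
classes $K$ and $K'$ with $R\subseteq\rho[K]$ and $R'\subseteq\rho[K']$. As $R'$
has a marked edge, $K'$ is not the class $\{\varepsilon\}$. All words in
$K(K')^\omega$ are $k$-equivalent, and this set meets both $L_1$ and $L_2$. So no
sentence of depth $k$ separates them.

Conversely, suppose there is no such pair, and take $\beta$ from
Lemma~\ref{l:cover}~$(ii)$. Consider the sets $K(K')^\omega$, where $K$ is a class
of $\beta$ and $K'=\beta^{-1}(e)\setminus\{\varepsilon\}$ for an idempotent $e$.
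They cover $\Sigma^\omega$ by Ramsey's theorem, and they are $\FO(<)$-definable
because the image of $\beta$ is aperiodic~\cite{PP}. None of them meets both $L_1$
and $L_2$. So the union of those that meet $L_1$ is a separator.\qed
\end{proof}

\begin{corollary}\label{cor:exp}
$\lang$-separability for 2DFAs and for 2NFAs is \ExpSpace-complete. So is
interpolant existence in \LTL, over finite timelines and over $\omega$.
\end{corollary}
\begin{proof}
A 2NFA has an equivalent DFA of exponential size; see~\cite[Section~5]{KRSZ}. The
models of an \LTL-formula are accepted by an NFA or a B\"uchi automaton of
exponential size~\cite{VW}, and projecting variables away adds no states. It
remains to apply Theorems~\ref{thm:upper} and~\ref{thm:hard}.\qed
\end{proof}

\section{Separation by Circuits}\label{sec:circuits}

Circuit classes in this section are non-uniform, and letters are encoded by bit
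strings of a fixed length. A map from bit strings to words is \emph{$k$-local} if
every output letter depends on at most $k$ input bits.

\begin{theorem}\label{thm:circuits}
Let $L_1$ and $L_2$ be disjoint regular languages and $p$ a prime.
\begin{description}
\item[$(i)$] They have a separator in $\ACz$ iff they are
$\FO(<,\equiv)$-separable.
\item[$(ii)$] They have a separator in $\ACz[p]$ iff they are
$\FO(<,\equiv,\MOD_p)$-separable.
\item[$(iii)$] If they are $\FO(<,\MOD)$-separable, then they have a separator in
$\ACC$. Otherwise, every separator is $\NCo$-hard under $O(1)$-local reductions of
polynomial length.
\end{description}
\end{theorem}

For a single regular language outside $\ACz$, the classical argument reduces
counting modulo some prime $r$ to the language. For pairs, there may be no such
reduction. For example, let $L_1$ and $L_2$ consist of the words over $\{a,b\}$ in
which the number of $a$'s is $0$ and $1$ modulo $6$, respectively. By
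Theorem~\ref{thm:crit}, they are not $\FO(<,\equiv)$-separable. Yet they have
separators in both $\ACz[2]$ and $\ACz[3]$, so counting modulo a prime cannot be
reduced to this pair~\cite{Smo}. We prove $(i)$ and $(ii)$ by constructing
indistinguishable distributions instead.

The circuit upper bounds for the three logics are standard~\cite{Str}. So suppose
that $L_1$ and $L_2$ are not $\lang$-separable, for one of these logics. Let $S$ be
the least subsemigroup of $\Rel(Q)$ that includes $\rho(\Sigma^{s_0})$ and is
closed under unions of critical groups. Every nontrivial group in $S\cup\{\id\}$
lies in $S$, and so $\Sat(M_\infty)=S\cup\{\id\}$ by~\eqref{eq:stable}. No
$\rho(w)$ is conflicting, since the languages are disjoint. So
Theorem~\ref{thm:crit} gives $R^*\in S$, pairs $e_1,e_2\in R^*$ and a word $w$ such
that, for all $u\in\Sigma^*$ and $i=1,2$,
\begin{equation}\label{eq:witness}
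e_i\in\rho(u)\quad\text{implies}\quad uw\in L_i.
\end{equation}

\subsection{$\ACz$ and $\ACz[p]$}

A \emph{random polynomial for} a Boolean function, with error $\delta$, is a
distribution on polynomials over $\mathbb F_p$ that gives the right value on each
input with probability at least $1-\delta$. We use the two halves of the
Razborov--Smolensky theorem~\cite{Raz,Smo}. First, $\ACz[p]$-circuits with $N$
inputs have random polynomials of degree $(\log N)^{O(1)}$ with error $1/N$.
Second, for a prime $r\ne p$, testing whether the sum of $N$ bits is divisible by
$r$ with error $1/3$ requires degree $\Omega(\sqrt N)$. The next lemma follows by
a standard sampling argument.

\begin{lemma}\label{l:corr}
Let $r\ne p$ be primes and $c$ a constant. For all large $N$, the following holds
for every $\ACz[p]$-circuit $C$ of depth $c$ and size $N^c$ with input
$z\in\mathbb Z_r^N$. If $a_j$ is the probability that $C$ accepts a uniformly
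random $z$ with sum $j$, then $|a_j-a_{j'}|\le N^{-1/5}$ for all
$j,j'\in\mathbb Z_r$.
\end{lemma}
\begin{proof}
Suppose otherwise. Every nonzero $\sigma$ generates $\mathbb Z_r$, so for each such
$\sigma$ there is $j$ with $|a_{j+\sigma}-a_j|>N^{-1/5}/r$. If $x\in\{0,1\}^N$ has
sum $\sigma$ modulo $r$, and $z$ is uniform with sum $j$, then $C$ accepts $x+z$
with probability $a_{j+\sigma}$. So $t=O(N^{2/5})$ random evaluations of the form
$C(x+z)$ suffice to decide whether $\sigma=0$, with error $1/10$. Replace each
evaluation by a random polynomial in $x$. Any function of $t$ bits is a polynomial
of degree at most $t$. We thus obtain a random polynomial of degree
$N^{2/5}(\log N)^{O(1)}$ for divisibility by $r$, with error $1/10+t/N$. This is
impossible for large $N$.\qed
\end{proof}

Below, `circuit' means $\ACz$-circuit if $\lang=\FO(<,\equiv)$, and
$\ACz[p]$-circuit if $\lang=\FO(<,\equiv,\MOD_p)$. In both cases,
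Lemma~\ref{l:corr} applies whenever $r$ is the order of a critical group, since an
$\ACz$-circuit is an $\ACz[p]$-circuit for every $p$.

Call a relation $R$ \emph{hidden} if there are $\epsilon\in(0,1]$ and, for all
large $\ell$ and all $e\in R$, distributions $D_{\ell,e}$ on
$\{u\in\Sigma^{s_0\ell}\mid e\in\rho(u)\}$ with the following property. For every
$c$, all sufficiently large $\ell$ and all $e,e'\in R$, the probabilities that a
circuit of depth $c$ and size $\ell^c$ accepts under $D_{\ell,e}$ and under
$D_{\ell,e'}$ differ by at most $\ell^{-\epsilon}$.

\begin{lemma}\label{l:hidden}
Every $R\in S$ is hidden.
\end{lemma}
\begin{proof}
If $R\in\rho(\Sigma^{s_0})$, then \eqref{eq:stable} gives a word of length
$s_0\ell$ with image $R$. We let all $D_{\ell,e}$ be concentrated on this word.

For the induction steps, we use a hybrid argument. Take finitely many hidden
relations, with a common $\epsilon$. Suppose the input of a circuit of depth $c$
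and size $\ell^c$ consists of independent blocks, the $i$th one drawn from a
distribution $D_{\ell_i,e}$ for one of these relations, with $\ell_i\ge\sqrt\ell$.
Then, for large $\ell$,
\begin{equation}\label{eq:hybrid}
\begin{array}{l}
\text{replacing $e$ in one block by another pair of the same relation}\\
\text{changes the probability of acceptance by at most $\ell^{-\epsilon/2}$.}
\end{array}
\end{equation}
Indeed, once the other blocks are fixed, we have a circuit of depth $c$ and size
at most $\ell_i^{2c}$ on block $i$.

Let $R$ and $R'$ be hidden. For $(q,q')\in RR'$, fix a state $q''$ with
$(q,q'')\in R$ and $(q'',q')\in R'$. Concatenate independent samples for these two
pairs, with parameters $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$.
By~\eqref{eq:hybrid}, the probabilities of acceptance for any two pairs in $RR'$
differ by at most $2\ell^{-\epsilon/2}$. So $RR'$ is hidden.

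Now let $G=\{g^j\mid j\in\mathbb Z_r\}$ be a critical group of hidden relations,
where $g^0$ denotes its identity. Its elements are nonempty, as $G$ is nontrivial.
Put $N=\lfloor\ell^{\epsilon/4}\rfloor$, and write $\ell=\ell_1+\dots+\ell_N$ with
all $\ell_i\ge\sqrt\ell$. Given $e\in\bigcup G$, fix $j$ with $e\in g^j$, and
define $D_{\ell,e}$ as follows.
\begin{enumerate}
\item Choose $z\in\mathbb Z_r^N$ with sum $j$ uniformly at random.
\item As $g^j=g^{z_1}\cdots g^{z_N}$, there are states $q_0,\dots,q_N$ with
$(q_0,q_N)=e$ and $(q_{i-1},q_i)\in g^{z_i}$ for all $i$. Take the first such
sequence.
\item Independently for each $i$, draw block $i$ from the distribution
$D_{\ell_i,(q_{i-1},q_i)}$ for the relation $g^{z_i}$. Concatenate the blocks.
\end{enumerate}
The resulting word $u$ satisfies $e\in\rho(u)$.

Fix a pair $f_a\in g^a$ for each $a\in\mathbb Z_r$. Let $D'_j$ be defined as above,
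but with $f_{z_i}$ in place of $(q_{i-1},q_i)$. Conditioning on $z$ and
using~\eqref{eq:hybrid} $N$ times, we see that the probabilities of acceptance
under $D_{\ell,e}$ and $D'_j$ differ by at most
$N\ell^{-\epsilon/2}\le\ell^{-\epsilon/4}$.

To sample from $D'_j$, we can first draw a word $u_{i,a}$ from the distribution
$D_{\ell_i,f_a}$ for $g^a$, for all $i$ and $a$, then choose $z$, and output
$u_{1,z_1}\dots u_{N,z_N}$. The first step does not depend on $j$. With the
$u_{i,a}$ fixed, our circuit becomes a circuit in $z$ of constant depth and size
$\ell^{O(1)}=N^{O(1)}$, so Lemma~\ref{l:corr} applies. Altogether, the
probabilities of acceptance under $D_{\ell,e}$ and $D_{\ell,e'}$ differ by at most
$2\ell^{-\epsilon/4}+N^{-1/5}\le\ell^{-\epsilon/21}$, for large $\ell$. So
$\bigcup G$ is hidden.\qed
\end{proof}

In particular, $R^*$ is hidden. By~\eqref{eq:witness}, a circuit for a separator,
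with its last $|w|$ input letters fixed to $w$, would accept with probability $1$
under $D_{\ell,e_1}$ and with probability $0$ under $D_{\ell,e_2}$. This proves
Theorem~\ref{thm:circuits}~$(i)$ and $(ii)$.

\subsection{$\NCo$-hardness}

Let $\lang=\FO(<,\MOD)$. A function $f$ from $\{0,1\}^m$ to a finite set \emph{has
depth $d$} if every predicate $f(x)=e$ is computed by a circuit of depth at most
$d$ over $\neg$ and binary $\wedge$. Call a relation $R$ \emph{programmable} if
there is $k$ with the following property. For all $m$ and $d$, every
$f\colon\{0,1\}^m\to R$ of depth $d$ and every $\ell\ge2^{k(d+1)}$, there is a
$k$-local map $h\colon\{0,1\}^m\to\Sigma^{s_0\ell}$ such that
$f(x)\in\rho(h(x))$ for all $x$.

\begin{lemma}\label{l:program}
Every $R\in S$ is programmable.
\end{lemma}
\begin{proof}
For $R\in\rho(\Sigma^{s_0})$, a constant map will do, by~\eqref{eq:stable}. For a
product $RR'$, fix an intermediate state for each of its pairs. This splits $f$
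into two functions of depth $d+O(1)$, with values in $R$ and in $R'$, and we
concatenate the maps for these functions.

Let $G$ be a nontrivial perfect group of programmable relations, and let $f$ of
depth $d$ take values in $\bigcup G$. Choosing for each pair an element of $G$ that
contains it, we get $\gamma\colon\{0,1\}^m\to G$ of depth $d+O(1)$ with
$f(x)\in\gamma(x)$. We have
\[
\gamma(x)=g_1(x)\cdots g_N(x)\quad\text{with }N\le2^{O(d+1)},
\]
where each $g_i(x)\in G$ depends on one bit $x_{j_i}$ only. This is Barrington's
construction~\cite{Bar}, which works in any perfect group. Namely, by induction on
a circuit $C$, one builds for every $g\in G$ such a product with value $g^{C(x)}$.
For $\neg C$, use $g\,(g^-)^{C(x)}$. For $C\wedge C'$, write $g$ as a product of
commutators $[a,b]$, and replace each of them by $[a^{C(x)},b^{C'(x)}]$. Finally,
multiply together, over all $g\in G$, the products obtained for $g$ and the
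predicate $\gamma(x)=g$.

Next, we compute states $q_0(x),\dots,q_N(x)$ with $(q_0,q_N)=f(x)$ and
$(q_{i-1},q_i)\in g_i(x)$. Order $Q$, and let $q_0$ and $q_N$ be given by $f(x)$.
Define $\tau_i\colon Q\to Q$ by sending $q$ to the least $q'$ such that
$(q,q')\in g_i(x)$ and $(q',q_N)\in g_{i+1}(x)\cdots g_N(x)$, where the empty
product is $\id$. If there is no such $q'$, put $\tau_i(q)=q$. Then the states
$q_i=\tau_i(q_{i-1})$ are as required. The products $g_{i+1}(x)\cdots g_N(x)$ and
the compositions of the $\tau_i$ are products in fixed finite monoids, which can be
evaluated by balanced trees. So every $q_i(x)$ has depth
$O(d+1+\log N)=O(d+1)$.

For $b\in\{0,1\}$, let $g_{i,b}$ be the value of $g_i(x)$ when $x_{j_i}=b$. Define
$f_{i,b}\colon\{0,1\}^m\to g_{i,b}$ to be $(q_{i-1}(x),q_i(x))$ if $x_{j_i}=b$, and
a fixed pair of $g_{i,b}$ otherwise. If $\ell\ge2^{k'(d+1)}$ for a large enough
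constant $k'$, we can write $\ell=\ell_1+\dots+\ell_N$ so that programmability of
the $g_{i,b}$ gives local maps $h_{i,b}$ into $\Sigma^{s_0\ell_i}$ for the
$f_{i,b}$. Let $h(x)$ be the concatenation of the blocks $h_{i,x_{j_i}}(x)$, for
$i=1,\dots,N$. Then $f(x)\in\rho(h(x))$. If the $h_{i,b}$ are $k$-local, then $h$
is $(2k+1)$-local. So $\bigcup G$ is programmable.\qed
\end{proof}

Given a language $A\in\NCo$, let $f(x)=e_1$ for $x\in A$, and $f(x)=e_2$ otherwise.
On inputs of length $m$, this function into $R^*$ has depth $O(\log m)$. So
Lemma~\ref{l:program} gives an $O(1)$-local map $h$ of polynomial length.
By~\eqref{eq:witness}, $x\mapsto h(x)w$ sends $A$ into $L_1$ and its complement
into $L_2$. This completes the proof of Theorem~\ref{thm:circuits}.

Together with Theorems~\ref{thm:hard} and~\ref{thm:upper}, we obtain the following.

\begin{corollary}
Deciding whether the languages of two NFAs have a separator in $\ACz$ is
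\PSpace-complete. The same holds for $\ACz[p]$, for every prime $p$, and for $\ACC$
unless $\ACC=\NCo$.
\end{corollary}

\section{Further Research}

Our algorithms decide whether a separator exists without constructing one. It
would be interesting to determine the worst-case size of the shortest
\LTL-interpolants, and to find fragments of \LTL{} for which interpolant existence
stays in \PSpace. The motivation for~\cite{KRSZ} was FO-rewritability of temporal
ontology-mediated queries. When the data is known to satisfy regular integrity
constraints, a rewriting only has to separate two regular languages.
Theorem~\ref{thm:circuits} then classifies the data complexity of such queries,
while the complexity of deciding their rewritability, for particular ontology
languages, remains to be studied.

\end{document}
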